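\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sg}{\mathrm{sg}}
\renewcommand{\arraystretch}{1.4}

\title{The modules of the dihedral axial algebras of Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distinct primitive axes of Monster type generate one of the eight dihedral, or Norton--Sakuma, algebras. We determine all the ways in which these algebras can act on a larger algebra. Every module in which the axes remain primitive is a direct sum of irreducible modules from an explicit list, $78$ in all, and of a sign module, on which each axis acts as $\frac1{32}$. A sign module is a vector space with $d-1$ arbitrary operators, where $d$ is the valency of the corresponding node in McKay's affine $E_8$ diagram. The representation type is therefore finite, tame or wild according as $d$ is $1$, $2$ or $3$.

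We deduce that the adjoint maps of any two primitive axes generate a finite-dimensional semisimple algebra. We also find the possible eigenvalues of the $2A$, $3A$, $4A$ and $5A$-axes in an arbitrary axial algebra of Monster type. In a Majorana algebra, Norton's inequality turns the free operators into a positive operator-valued measure, and we prove that the $2A$ axiom holds exactly when this measure is projection-valued.
\end{abstract}

\section{Introduction}

Griess \cite{Gri} constructed the Monster as a group of automorphisms of a commutative algebra of dimension $196{,}884$. Ivanov \cite{Iva} made the properties of the $2A$-axes of this algebra into the axioms of Majorana theory. Hall, Rehren and Shpectorov \cite{HRS} kept the fusion rule alone and so obtained the axial algebras of Monster type. Both theories rest on Sakuma's theorem \cite{Sak,IPSS,HRS,FMS}, by which two distinct axes generate one of eight \emph{dihedral algebras}.

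Sakuma's theorem describes the dihedral algebra itself, but not its action on the algebra that contains it. This action has been computed one example at a time, and it is not always rigid. Whybrow \cite{Why} constructed a family $M(t)$ of $12$-dimensional algebras in which the $4A$-axes have an arbitrary eigenvalue $t$ and obey a new graded fusion rule. She also found that Norton's inequality holds for $0\le t\le\frac16$. It is natural to ask where else such parameters can occur, and what remains rigid in general. We answer these questions for all eight dihedral algebras.

Modules over axial algebras were introduced by De Medts and Van Couwenberghe \cite{DV}, who related the modules of Matsuo algebras to representations of $3$-transposition groups. Our treatment of type $2A$ is an instance of their method. For vertex operator algebras, Sakuma and Yamauchi \cite{SY} classified the modules of type $3A$, and Lam, Yamada and Yamauchi \cite{LYY} built an algebra of each type from the $E_8$ lattice. Those works use the representation theory of the Virasoro algebra, which is not available for axial algebras. We use the fusion rule only. Our starting point, Lemma \ref{lem:formulas}, is an operator form of the resurrection principle of \cite{IPSS}.

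Section \ref{sec:axial} collects the facts that we need about dihedral algebras. The classification is stated in Section \ref{sec:modules} as Theorem \ref{thm:main} and is proved in Sections \ref{sec:odd} and \ref{sec:even}. It shows that the common $\frac1{32}$-eigenspace of the two axes carries the only continuous parameters, and that the rest of a module is completely reducible.

In Section \ref{sec:ambient} we apply this to an arbitrary algebra $V$ containing two primitive axes. We assume neither a Frobenius form nor that $V$ is finite-dimensional. The dihedral algebra always has an invariant complement, and the two adjoint maps generate a finite-dimensional semisimple algebra. We also obtain a graded fusion rule for $4A$-axes in general.

Finally, Section \ref{sec:norton} concerns Majorana algebras. The interval $[0,\frac16]$ turns out to be a case of a general bound involving Coxeter numbers. We then reduce the $2A$ axiom to a single quadratic equation, and give a group-theoretic condition under which it follows from the other axioms.

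Our results classify modules and not algebras. In particular, we do not decide which of the modules occur in algebras generated by axes.

\section{Axial algebras}
\label{sec:axial}

Throughout, $\kk$ is a field of characteristic $0$ containing $\sqrt5$. Algebras are commutative and need not be associative.

\subsection{Preliminaries}

For $x$ in an algebra $V$, let $L_x$ denote multiplication by $x$, and let $V^{(x)}_\lambda$ be its $\lambda$-eigenspace.

\begin{defn}
An idempotent $a\in V$ is an \emph{axis} if $V=\langle a\rangle\oplus V^{(a)}_0\oplus V^{(a)}_{1/4}\oplus V^{(a)}_{1/32}$ and the following hold.
\begin{enumerate}[(i)]
\item The map $\tau(a)$ that negates $V^{(a)}_{1/32}$ and fixes the other summands is an automorphism of $V$.
\item The map $\sigma(a)$ that negates $V^{(a)}_{1/4}$ and fixes $\langle a\rangle\oplus V^{(a)}_0$ is an automorphism of the subalgebra fixed by $\tau(a)$.
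\item $V^{(a)}_0$ is a subalgebra.
\end{enumerate}
\end{defn}

Conditions (i)--(iii) restate the Monster fusion rule, so our axes are the primitive axes of Monster type. The maps $\tau(a)$ and $\sigma(a)$ are polynomials in $L_a$. The fusion rule implies Seress's lemma: $L_x$ commutes with $L_a$ for all $x\in\langle a\rangle\oplus V_0^{(a)}$.

A \emph{Frobenius form} is a symmetric bilinear form with $\langle xy,z\rangle=\langle x,yz\rangle$, normalised so that axes have length $1$. A \emph{Majorana algebra} is a real algebra generated by axes, with a positive definite Frobenius form that obeys \emph{Norton's inequality} $\langle x^2,y^2\rangle\ge\langle xy,xy\rangle$.

\subsection{Dihedral algebras}

By \cite[Theorem 1.2]{HRS}, and by \cite{FMS} in the absence of a Frobenius form, two distinct axes $a_0,a_1$ generate an algebra $U$ of one of the types $NX$ in Table \ref{tab:products}. A basis of $U$ consists of axes $a_i$ $(i\in\mathbb Z/N)$ and those of the \emph{additional vectors} $c,u,v,w$ that appear in the table. We have $a_j^{\tau(a_i)}=a_{2i-j}$. The maps $a_i\mapsto a_{j\pm i}$ that fix the additional vectors are automorphisms. The vectors $c$, $u$ and $v$ are idempotents. The algebra $U$ is defined over $\mathbb Q$, where it has a positive definite Frobenius form.

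We put $s=\sum a_i$. For even $N$ we write $s=s_0+s_1$, separating even and odd indices. In type $5A$ we put $y=a_1+a_4-a_2-a_3$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}\hline
$2B$ & $a_0a_1=0$\\
$2A$ & $a_0a_1=\frac18(a_0+a_1-c)$,\quad $a_0c=\frac18(a_0+c-a_1)$\\
$3C$ & $a_0a_1=\frac1{64}(a_0+a_1-a_2)$\\
$3A$ & $a_0a_1=\frac1{32}(a_0+a_1+s)-\frac{135}{2048}u$,\quad $a_0u=\frac19(3a_0-s)+\frac5{32}u$\\
$4A$ & $a_0a_1=\frac1{64}(2a_0+2a_1+s-3v)$,\quad $a_0a_2=0$,\quad $a_0v=\frac1{16}(5a_0-a_2-2s_1+3v)$\\
$4B$ & $a_0a_1=\frac1{64}(2a_0+2a_1-s+c)$;\quad $\langle a_0,a_2,c\rangle$ has type $2A$\\
$5A$ & $a_0a_1=\frac1{128}(4a_0+4a_1-s)+w$,\quad $a_0a_2=\frac1{128}(4a_0+4a_2-s)-w$,\\
 & $a_0w=\frac7{4096}y+\frac7{32}w$,\quad $w^2=\frac{175}{2^{19}}s$\\
$6A$ & $a_0a_1=\frac1{64}(2a_0+2a_1-s+c)+\frac{45}{2048}u$,\quad $cu=0$;\\
 & $\langle a_0,a_3,c\rangle$ has type $2A$ and $\langle a_0,a_2,a_4,u\rangle$ has type $3A$\\ \hline
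\end{tabular}
\caption{The dihedral algebras}
\label{tab:products}
\end{table}

Each $U$ has an identity $\one$ (see \cite{CR13}). Table \ref{tab:vectors}, which follows directly from Table \ref{tab:products}, gives $\one$ and the eigenvectors of $a_0$. The vectors in its third column, together with $a_0$ and $\one$, form a basis of $\langle a_0\rangle\oplus U^{(a_0)}_0$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Type & $\one$ & Further vectors & Basis of $U^{(a_0)}_{1/4}$\\ \hline
$2B$ & $s$ & & \\
$2A$ & $\frac45(s+c)$ & & $a_1-c$\\
$3C$ & $\frac{32}{33}s$ & & \\
$3A$ & $\frac{16}{21}s+\frac9{14}u$ & & $u+\frac8{15}a_0-\frac{32}{45}s$\\
$4A$ & $\frac45s+\frac25v$ & $a_2$ & $v-\frac13s_0-\frac23s_1$\\
$4B$ & $\frac45s+\frac35c$ & $a_2+c$ & $a_2-c$\\
$5A$ & $\frac{32}{35}s$ & $w-\frac7{128}y$ & $w+\frac1{128}y$\\
$6A$ & $\frac23s+\frac12c+\frac38u$ & $a_3+c,\ \ \frac{16}{21}s_0+\frac9{14}u$ & $a_3-c,\ \ u+\frac8{15}a_0-\frac{32}{45}s_0$\\ \hline
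\end{tabular}
\caption{Identities and eigenvectors}
\label{tab:vectors}
\end{table}

\subsection{McKay's diagram}

McKay labelled the affine $E_8$ diagram by the chain $1A,2A,3A,4A,5A,6A,4B,2B$, with $3C$ joined to $6A$. Deleting a node of valency $d$ leaves $d$ Dynkin diagrams, with Coxeter numbers $h_1,\dots,h_d$. Following \cite{LYY}, we attach to them idempotents $e_1,\dots,e_d$ of $U$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Type & Diagrams & $h_j+2$ & $e_j$\\ \hline
$2B$ & $D_8$ & $16$ & $\one$\\
$3C$ & $A_8$ & $11$ & $\one$\\
$2A$ & $A_1,\ E_7$ & $4,\ 20$ & $c,\ \one-c$\\
$3A$ & $A_2,\ E_6$ & $5,\ 14$ & $u,\ \one-u$\\
$4A$ & $A_3,\ D_5$ & $6,\ 10$ & $v,\ \one-v$\\
$4B$ & $A_1,\ A_7$ & $4,\ 10$ & $c,\ \one-c$\\
$5A$ & $A_4,\ A_4$ & $7,\ 7$ & $\frac12\one\pm\frac{2048}{35\sqrt5}w$\\
$6A$ & $A_1,\ A_2,\ A_5$ & $4,\ 5,\ 8$ & $c,\ u,\ \one-c-u$\\ \hline
\end{tabular}
\end{center}
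The axes and $e_1,\dots,e_{d-1}$ form a basis of $U$. Table \ref{tab:vectors} gives
\begin{equation}
\label{eq:coxeter}
\sum_{j=1}^d(h_j+2)\,e_j=\frac{32}N\,s .
\end{equation}

\section{Modules}
\label{sec:modules}

\begin{defn}
A \emph{module} for $U$ is a vector space $M$ with a linear map $x\mapsto L_x$ from $U$ to $\mathrm{End}(M)$ such that the $a_i$ are axes of the split extension $U\oplus M$, in which $M^2=0$. It is a \emph{sign module} if every $a_i$ acts on $M$ as $\frac1{32}$.
\end{defn}

These are the modules of \cite{DV} in which the axes remain primitive. If $U\subseteq V$ and the $a_i$ are axes of $V$, then $V/U$ is a module. Our main result is the following.

\begin{thm}
\label{thm:main}
Let $U$ be a dihedral algebra whose node has valency $d$. Every module $M$, of finite or infinite dimension, is a direct sum $M^{\sg}\oplus M'$ of submodules with the following properties.
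\begin{enumerate}[(i)]
\item $M^{\sg}$ is a sign module. The operators $\Theta_j=(h_j+2)L_{e_j}$ on $M^{\sg}$ satisfy $\Theta_1+\dots+\Theta_d=1$. Conversely, any $d$ operators with sum $1$ on any vector space arise from a unique sign module.
\item $M'$ is a direct sum of absolutely irreducible modules from a finite list. The table below gives their dimensions, with multiplicities written as exponents. The additional vectors act diagonalisably on them, with the eigenvalues shown.
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|l|l|}\hline
Type & $d$ & Dimensions & Eigenvalues\\ \hline
$2B$ & $1$ & $1^8$ & \\
$3C$ & $1$ & $1^2,\,2^2,\,3$ & \\
$2A$ & $2$ & $1^6,\,2$ & $c:\ 0,\frac1{32},\frac14$\\
$3A$ & $2$ & $1^2,\,2^2,\,3^2$ & $u:\ 0,\frac1{30},\frac16,\frac15,\frac13,\frac25$\\
$4A$ & $2$ & $1^6,\,2^5,\,3,\,4$ & $v:\ 0,\frac1{32},\frac1{24},\frac16,\frac5{24},\frac9{32},\frac38,\frac12$\\
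$4B$ & $2$ & $1^6,\,2^6,\,3$ & $c:\ 0,\frac1{32},\frac14$\\
$5A$ & $2$ & $1^2,\,2^4,\,3^2,\,4,\,5$ & $\frac{2^{13}}{\sqrt5}w:\ 0,\pm1,\pm7,\pm14,\pm21,\pm26,\pm30$\\
$6A$ & $3$ & $1^6,\,2^4,\,3^3,\,4^2,\,5$ & $c$ and $u$ as for $2A$ and $3A$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Thus the modules of $U$ are those of the direct sum of a finite-dimensional semisimple algebra and a free associative algebra on $d-1$ generators. In particular, $U$ has finite representation type for $2B$ and $3C$, is wild for $6A$, and is tame in the other five cases.

\subsection{The module conditions}

Let $M$ be a module, and write $L_i=L_{a_i}$, $\tau_i=\tau(a_i)$ and $\sigma_i=\sigma(a_i)$. Since $\tau_i\tau_j\tau_i=\tau_{2i-j}$, the product $\tau_i\tau_{i+1}$ is independent of $i$, and its $N$th power is $\tau_0\tau_N=1$. Hence the dihedral group $D$ of order $2N$ acts on $U\oplus M$. Let $M_i^\pm$ be the eigenspaces of $\tau_i$ on $M$.

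\begin{lem}
\label{lem:criterion}
To give a module is to give a representation $M$ of $D$ and a $D$-equivariant linear map $U\to\mathrm{End}(M)$ such that the following hold for $i=0,1$.
\begin{enumerate}[(i)]
\item $L_i=\frac1{32}$ on $M_i^-$, and $L_i=\frac14P_i$ on $M_i^+$ for an idempotent operator $P_i$.
\item On $M_i^+$, the operator $\sigma_i=1-2P_i$ commutes with $L_x$ for $x\in U^{(a_i)}_0$, and anticommutes with $L_x$ for $x\in U^{(a_i)}_{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariance and (i) say that $L_i$ has the required eigenspaces and that $\tau(a_i)$ is an automorphism of $U\oplus M$. Condition (ii) says that $\sigma(a_i)$ is an automorphism. As $M$ contains no $1$-eigenvector, the $0$-eigenspace is then a subalgebra. Every $a_j$ is conjugate under $D$ to $a_0$ or $a_1$.
\end{proof}

For an operator $Y$ on $M_0^+$, put
\[
Y^\circ=\tfrac12(Y-\sigma_0Y\sigma_0)=P_0Y+YP_0-2P_0YP_0 .
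\]

\begin{lem}
\label{lem:formulas}
Condition (ii) of Lemma \ref{lem:criterion} for $i=0$ is equivalent to the following relations on $M_0^+$.
\begin{align*}
2B,\ 3C:&\quad [L_s,L_0]=0;\\
2A:&\quad L_c=\sigma_0L_1\sigma_0;\\
3A:&\quad L_u=\tfrac{32}{45}L_s-\tfrac8{15}L_0-\tfrac{256}{135}L_s^\circ;\\
4A:&\quad [L_2,L_0]=0,\qquad L_v=\tfrac13L_{s_0}-\tfrac23L_{s_1}+\tfrac43\sigma_0L_{s_1}\sigma_0;\\
4B:&\quad [L_{s_0}+4L_{s_1},L_0]=0,\qquad L_c=\sigma_0L_2\sigma_0;\\
5A:&\quad [L_s,L_0]=0,\qquad L_w=-\tfrac1{128}L_y+\tfrac1{16}L_y^\circ;\\
6A:&\quad [L_\one,L_0]=0,\qquad L_c=\sigma_0L_3\sigma_0,\qquad\text{and the $3A$ relation with $s_0$ in place of $s$.}
\end{align*}
\end{lem}

\begin{proof}
For operators $X$ and $Y$, the operator $X+\alpha Y$ commutes with $\sigma_0$ and $X+\beta Y$ anticommutes with it if and only if $X=-\beta Y+(\beta-\alpha)Y^\circ$. Apply this to the vectors in Table \ref{tab:vectors}.
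\end{proof}

Let $M^{\sg}=\bigcap_iM_i^-$. This is the isotypic component of the sign character of $D$. The sum of the other isotypic components is $M'=\sum_iM_i^+$. Both subspaces are invariant under the additional vectors, which are fixed by $D$. Both are invariant under $L_i$, because $L_i-\frac1{32}$ vanishes on $M_i^-$ and has image in $M_i^+$. Thus $M=M^{\sg}\oplus M'$ as a module.

Condition (ii) of Lemma \ref{lem:criterion} is vacuous on $M^{\sg}$, so $e_1,\dots,e_{d-1}$ may act there arbitrarily. Together with (\ref{eq:coxeter}), this proves Theorem \ref{thm:main}(i).

\emph{In Sections \ref{sec:odd} and \ref{sec:even} we assume that $M=M'$.} The identity $\one$ will act as a scalar on each irreducible module, and we call this scalar the \emph{weight} of the module.

\section{The odd types}
\label{sec:odd}

Let $N\in\{3,5\}$, and let $g\in D$ send $a_i$ to $a_{i+1}$. Let $E_j$ be the $2$-dimensional representation on which $g$ has trace $2\cos(2\pi j/N)$. We write
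\[
M=W_0\oplus\bigoplus_{j=1}^{(N-1)/2}E_j\otimes W_j,\qquad M_0^+=\bigoplus_{j\ge0}W_j ,
\]
where $D$ acts trivially on $W_0$. An operator on $M_0^+$ extends to an operator on $M$ commuting with $D$ if and only if it is block diagonal. A module is therefore given by an idempotent $P=P_0=(P_{jk})$ on $M_0^+$. The conditions are that the commutator in Lemma \ref{lem:formulas} vanishes and that the formula for $L_u$ or $L_w$ is block diagonal, whenever these are present.

Extend $P_i$ by zero on $M_i^-$. Then $64L_i=1-\tau_i+16P_i$, and summing over $i$ gives
\begin{equation}
\label{eq:sum}
64L_s=16N\,P_{00}\ \text{ on }W_0,\qquad 64L_s=N+8N\,P_{jj}\ \text{ on }W_j\quad(j\ge1).
\end{equation}
In each irreducible module below, the $W_j$ have dimension at most $1$ and $P$ has rank at most $1$. We specify the module by the diagonal of $P$, with a dash where $W_j=0$.

\subsection{The types $3A$ and $3C$}

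\begin{prop}
\label{prop:3}
In type $3C$, $M$ is a direct sum of copies of the modules $(0,-)$, $(1,-)$, $(-,0)$, $(-,1)$ and $(\frac38,\frac58)$. Their weights are $0$, $\frac8{11}$, $\frac1{22}$, $\frac9{22}$ and $\frac3{11}$.

In type $3A$, $M$ is a direct sum of copies of the following modules. A pair of values refers to $W_0$ and $W_1$.
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
$P$ & $(0,-)$ & $(1,-)$ & $(-,0)$ & $(-,1)$ & $(\frac14,\frac34)$ & $(\frac58,\frac38)$\\ \hline
$64L_s$ & $0$ & $48$ & $3$ & $27$ & $12,\ 21$ & $30,\ 12$\\
$L_u$ & $0$ & $\frac25$ & $\frac1{30}$ & $\frac16$ & $\frac15,\ \frac1{30}$ & $0,\ \frac13$\\
Weight & $0$ & $\frac{29}{35}$ & $\frac2{35}$ & $\frac37$ & $\frac{19}{70}$ & $\frac5{14}$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Let $K=P_{00}\oplus(1-P_{11})$. Since $P^2=P$, the operator $K$ commutes with every block of $P$, and $P_{01}P_{10}\oplus P_{10}P_{01}=K(1-K)$. Let $\Pi$ be the projection onto $W_0$. By (\ref{eq:sum}),
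\[
64L_s=27-24K+9(8K-3)\Pi .
\]
The operator $\Pi^\circ$ has diagonal blocks $2K(1-K)$ and $-2K(1-K)$. Its off-diagonal blocks are $(1-2K)P_{01}$ and $(1-2K)P_{10}$.

In type $3C$, the module condition is $f(K)P_{01}=f(K)P_{10}=0$ with $f(K)=8K-3$. In type $3A$ we have
\[
L_u=\tfrac{32}{45}L_s-\tfrac2{15}P-\tfrac4{15}(8K-3)\Pi^\circ .
\]
Its off-diagonal blocks are $\frac2{15}f(K)P_{01}$ and $\frac2{15}f(K)P_{10}$, where now $f(K)=(4K-1)(8K-5)$. So the condition has the same form.

In both cases $K(1-K)f(K)=0$, so $K$ is diagonalisable. Where $K$ is $0$ or $1$, the off-diagonal blocks vanish. Where $f(K)=0$, they are mutually inverse up to a non-zero scalar. This gives the stated decompositions, and the diagonal blocks give the values of $L_u$.
\end{proof}

\subsection{The type $5A$}

\begin{prop}
\label{prop:5}
In type $5A$, put $S=64L_s$ and $\Omega=\frac{2^{13}}{\sqrt5}L_w$. Then $M$ is a direct sum of copies of the following modules and of those obtained by interchanging $W_1$ with $W_2$ and negating $\Omega$. There are ten modules in all, and the weight of each is $S/70$.
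\begin{center}\small
\begin{tabular}{|c|ccccccc|}\hline
$P$ & $(0,-,-)$ & $(1,-,-)$ & $(-,0,-)$ & $(-,1,-)$ & $(-,\frac12,\frac12)$ & $(\frac14,\frac38,\frac38)$ & $(\frac38,\frac58,-)$\\ \hline
$S$ & $0$ & $80$ & $5$ & $45$ & $25$ & $20$ & $30$\\
$\Omega$ & $0$ & $0$ & $-1$ & $7$ & $-21,\,21$ & $0,\,14,\,-14$ & $30,\,-26$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
The first relation in Lemma \ref{lem:formulas} says that $S$ commutes with every block of $P$. Put $r=S/80$ and $q=(S-5)/40$. By (\ref{eq:sum}), $P_{00}=r$, and $P_{11}$ and $P_{22}$ equal $q$. For $\{j,k\}=\{1,2\}$, the equation $P^2=P$ becomes
\begin{equation}
\label{eq:blocks}
\begin{gathered}
P_{0k}P_{kj}=(1-r-q)P_{0j},\qquad P_{jk}P_{k0}=(1-r-q)P_{j0},\qquad P_{j0}P_{0k}=(1-2q)P_{jk},\\
P_{01}P_{10}+P_{02}P_{20}=r(1-r),\qquad P_{j0}P_{0j}+P_{jk}P_{kj}=q(1-q).
\end{gathered}
\end{equation}

We first compute $L_y$ on $M_0^+$. Let $J=\mathrm{diag}(0,1,-1)$ and $H=\mathrm{diag}(1,-\frac14,-\frac14)$. The compressions of $g^{\pm1}$ and $g^{\pm2}$ to $M_0^+$ are $C_1=H+\frac{\sqrt5}4J$ and $C_2=H-\frac{\sqrt5}4J$. The compressions of $\tau_{\pm1}$ and $\tau_{\pm2}$ are $C_2$ and $C_1$, and that of $P_{\pm i}$ is $C_iPC_i$. Hence
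\[
64L_y=2(C_1-C_2)+32(C_1PC_1-C_2PC_2)=\sqrt5\,\bigl(16(JP+PJ)+(6-S)J\bigr).
\]
Since $(JP+PJ)^\circ=J^\circ$, Lemma \ref{lem:formulas} gives
\begin{equation}
\label{eq:omega}
\Omega=(S-6)J+8(20-S)(JP+PJ)-16(22-S)\,PJP .
\end{equation}
The $(1,2)$ and $(2,1)$ blocks of (\ref{eq:omega}) vanish. By (\ref{eq:blocks}),
\[
(PJP)_{01}=(2q+r-1)P_{01}=\tfrac1{16}(S-20)P_{01}.
\]
So $\Omega_{01}=fP_{01}$, where $f=(S-20)(S-30)$, and likewise up to sign for the blocks $(1,0)$, $(0,2)$ and $(2,0)$. The remaining module condition is therefore $fP_{0j}=fP_{j0}=0$ for $j=1,2$.

Now (\ref{eq:blocks}) gives $S(S-80)f=0$ on $W_0$. It also gives $(S-25)fP_{jk}=0$ for $\{j,k\}=\{1,2\}$, and then $(S-5)(S-45)(S-25)f=0$ on $W_1\oplus W_2$. Thus $S$ is diagonalisable and we may suppose that it is a scalar.

If $S\in\{0,80,5,45\}$, then $P$ is $0$ or $1$. If $S=25$, then $W_0=0$, and $2P_{12}$ and $2P_{21}$ are mutually inverse. In the last two cases put $X_j=P_{0j}P_{j0}$, so that $X_1+X_2=r(1-r)$.

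Let $S=20$, so that $r=\frac14$ and $q=\frac38$. By (\ref{eq:blocks}), $X_1X_2=\frac3{32}X_2$ and $X_2X_1=\frac3{32}X_1$. Since $X_1+X_2=\frac3{16}$, these operators commute, and so $X_1=X_2=\frac3{32}$. From $P_{jk}=4P_{j0}P_{0k}$ we get $P_{jk}P_{kj}=\frac32P_{j0}P_{0j}$, and hence $P_{j0}P_{0j}=\frac3{32}$. The maps $P_{j0}$ therefore identify $W_0$ with $W_1$ and $W_2$, and determine all the other blocks.

Let $S=30$, so that $r+q=1$. By (\ref{eq:blocks}), $X_jP_{0k}=0$ and $P_{j0}X_k=0$. As $X_1+X_2=\frac{15}{64}$, it follows that $P_{jk}=-4P_{j0}P_{0k}=0$. Hence $W_0$ is the direct sum of the images of $X_1$ and $X_2$, and $P_{j0}$ identifies the image of $X_j$ with $W_j$.

Each idempotent in the table satisfies the module conditions, and (\ref{eq:omega}) gives the values of $\Omega$.
\end{proof}

\section{The even types}
\label{sec:even}

For even $N$, the central element $\zeta=\tau_0\tau_{N/2}$ of $D$ acts trivially on $U$. Its eigenspaces are therefore submodules. When $\tau_0$ and $\tau_1$ commute, we denote their joint eigenspaces by $M^{++}$, $M^{+-}$, $M^{-+}$ and $M^{--}$, the first sign referring to $\tau_0$. Recall that $M^{--}=0$ by assumption. The \emph{mirror image} of a module is its twist by $a_i\mapsto a_{i+1}$.

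\subsection{The types $2A$ and $2B$}

\begin{prop}
\label{prop:2}
In type $2B$, $M$ is a sum of $1$-dimensional modules, of which there are eight, with weights at most $\frac12$. In type $2A$, the submodule $M^{++}$ is an arbitrary representation of $S_3$, and $M^{+-}$ and $M^{-+}$ are sums of $1$-dimensional modules. There are seven irreducible modules, with weights in $\{0,\frac3{10},\frac35,\frac1{20},\frac14\}$.
\end{prop}

\begin{proof}
In type $2B$ the only condition is that $L_0$ and $L_1$ commute. In type $2A$, on $M^{+-}$ we have $L_1=L_c=\frac1{32}$, and $L_0$ has eigenvalues $0$ and $\frac14$. The case of $M^{-+}$ is the mirror image. On $M^{++}$ the conditions read $\sigma_0\sigma_1\sigma_0=1-8L_c=\sigma_1\sigma_0\sigma_1$, which is the Coxeter presentation of $S_3$.
\end{proof}

We record for later use that on the trivial, the $2$-dimensional and the sign representation of $S_3$, the pair $(L_c,\,L_0+L_1)$ takes the values
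\begin{equation}
\label{eq:S3}
(0,0);\qquad (0,\tfrac38)\ \text{ and }\ (\tfrac14,\tfrac18);\qquad(\tfrac14,\tfrac12).
\end{equation}
The operator $L_0-L_1$ interchanges the two middle eigenspaces bijectively and vanishes on the other two.

\subsection{The types $4A$ and $4B$}

Put $A=L_{s_0}$ and $B=L_{s_1}$. If $\zeta=-1$, then $M=E\otimes W$, where $E$ is the $2$-dimensional irreducible representation of $D$. In this case $a_2$ acts on $M_0^+$ as $\frac1{32}$, and the action of the axes is given by two idempotents $P,Q$ on $W$, with
\[
A=\tfrac1{32}+\tfrac14P,\qquad B=\tfrac1{32}+\tfrac14Q .
\]
If $\zeta=1$, then $M_0^+=M_2^+=M^{++}\oplus M^{+-}$ and $B=\frac1{16}$ on $M^{+-}$. The operator $L_0-L_2$ anticommutes with $\tau_1$, so it interchanges $M^{++}$ and $M^{+-}$.

\begin{prop}
\label{prop:4B}
In type $4B$, $M$ is a direct sum of irreducible modules, of which there are thirteen. Four have $\zeta=-1$, dimension $2$, and weights $\frac{11}{160},\frac{43}{160},\frac{43}{160},\frac{15}{32}$. The others are generated by a joint eigenvector of $(A,B,L_c)$ as follows, or are mirror images of these.
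\begin{center}
\begin{tabular}{|c|cccc|cc|}\hline
 & \multicolumn{4}{c|}{Generator in $M^{++}$} & \multicolumn{2}{c|}{Generator in $M^{+-}$}\\ \hline
$(A,B,L_c)$ & $(0,0,0)$ & $(\frac12,\frac12,\frac14)$ & $(\frac38,0,0)$ & $(\frac18,\frac18,\frac14)$ & $(0,\frac1{16},0)$ & $(\frac12,\frac1{16},\frac14)$\\
Dimension & $1$ & $1$ & $2$ & $3$ & $1$ & $1$\\
Weight & $0$ & $\frac{19}{20}$ & $\frac3{10}$ & $\frac7{20}$ & $\frac1{20}$ & $\frac35$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
If $\zeta=-1$, the conditions say that $L_c=\frac1{32}$ and $PQ=QP$. This gives the first four modules.

Let $\zeta=1$. As in Proposition \ref{prop:2}, $\sigma_0$ and $\sigma_2$ define an action of $S_3$ on $M_0^+$, so $(L_c,A)$ takes the values (\ref{eq:S3}). The same holds for $(L_c,B)$ on $M_1^+$. The remaining condition at $a_0$ is that $A+4B$ commutes with $A$ and with $L_0-L_2$. In particular $A$, $B$ and $L_c$ are simultaneously diagonalisable.

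Let $x\in M^{++}$ have $A$-eigenvalue $\alpha\in\{\frac38,\frac18\}$ and $B$-eigenvalue $\beta$. Then $(L_0-L_2)x$ is non-zero, with eigenvalues $\frac12-\alpha$ and $\frac1{16}$. The condition becomes $\alpha+4\beta=\frac34-\alpha$, so $(\alpha,\beta)$ is $(\frac38,0)$ or $(\frac18,\frac18)$. Together with its mirror image, this leaves exactly the listed eigenvalues on $M^{++}$. The span of $x$, $(L_0-L_2)x$ and $(L_1-L_3)x$ is a submodule. The eigenspaces in $M^{+-}$ and $M^{-+}$ that are not reached in this way are sums of $1$-dimensional modules.
\end{proof}

For idempotents $P$ and $Q$, put
\[
F(P,Q)=\tfrac13P-\tfrac23Q+\tfrac43(1-2P)Q(1-2P).
\]

\begin{lem}
\label{lem:hecke}
If $F(P,Q)=F(Q,P)$, then the underlying space is a direct sum of irreducible subspaces of three kinds: lines with $P=Q=F=0$, lines with $P=Q=F=1$, and planes on which $P$ and $Q$ have rank $1$ and $\mathrm{tr}\,PQ=\frac1{16}$. On such a plane $F=\frac52-2(P+Q)$ has eigenvalues $0$ and $1$.
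\end{lem}

\begin{proof}
The equation is equivalent to $PQP-\frac1{16}P=QPQ-\frac1{16}Q$. The algebra with this presentation is spanned by $1,P,Q,PQ,QP,PQP$. The three representations listed satisfy the relation and are absolutely irreducible, so the algebra is $\kk\oplus\kk\oplus\mathrm{Mat}_2(\kk)$. On the plane, $PQ+QP=P+Q-\frac{15}{16}$ and $P+Q$ has eigenvalues $1\pm\frac14$, which gives $F$.
\end{proof}

\begin{prop}
\label{prop:4A}
In type $4A$, $M$ is a direct sum of irreducible modules, of which there are thirteen.
\begin{enumerate}[(i)]
\item Three have $\zeta=-1$. They have dimensions $2,2,4$ and weights $\frac1{16},\frac9{16},\frac5{16}$. The eigenvalues of $v$ on them are $\frac1{32}$ and $\frac9{32}$.
\item Three lie in $M^{++}$. They have dimensions $1,1,2$ and weights $0,1,\frac12$. The eigenvalues of $v$ on them are $0$ and $\frac12$. On the module of weight $1$, every $a_i$ acts as $\frac14$.
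\item One has dimension $3$ and weight $\frac25$. Here $v$ acts as $0$ on $M^{++}$ and as $\frac38$ on $M^{+-}\oplus M^{-+}$.
\item Two, which are mirror images, have dimension $2$ and weight $\frac4{15}$. Here $v$ acts as $\frac16$ on $M^{++}$ and as $\frac1{24}$ on $M^{+-}\oplus M^{-+}$.
\item Four have dimension $1$ and lie in $M^{+-}$ or $M^{-+}$. Here $v$ acts as $\frac1{24}$ or $\frac5{24}$, and the weight is $\frac1{15}$ or $\frac8{15}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\zeta=-1$, the conditions at $a_0$ and $a_1$ say that $L_v$ equals both $\frac1{32}+\frac14F(P,Q)$ and $\frac1{32}+\frac14F(Q,P)$. Lemma \ref{lem:hecke} gives (i).

Let $\zeta=1$. On $M_0^+$ the idempotents $P_0$ and $P_2$ commute. Put $p=P_0+P_2$ and $e=P_0-P_2$, so that $\sigma_0=1-p-e$. The operator $p$ is diagonalisable, with eigenvalues in $\{0,1,2\}$. The operator $e$ is an involution where $p=1$ and is zero elsewhere. Define $q=P_1+P_3$ on $M_1^+$ in the same way.

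On $M_0^+$ let $Y=B-\frac1{16}$. This is $\frac14q-\frac1{16}$ on $M^{++}$ and $0$ on $M^{+-}$. Lemma \ref{lem:formulas} gives
\[
L_v=\tfrac1{12}p+\tfrac1{24}-\tfrac23Y+\tfrac43(1-p-e)Y(1-p-e).
\]
This commutes with $\tau_1$ if and only if $(1-p)Ye=eY(1-p)=0$. Equivalently, on $M^{++}$ the operator $q$ commutes with the spectral projection of $p$ for the eigenvalue $1$. In that case
\begin{equation}
\label{eq:Lv}
L_v=\begin{cases}\frac1{12}p+\frac1{24}-\frac23Y+\frac43(1-p)Y(1-p)&\text{on }M^{++},\\[2pt] \frac1{12}p+\frac1{24}+\frac43\,eYe&\text{on }M^{+-}.\end{cases}
\end{equation}
The same holds with $p$ and $q$ interchanged. Hence $M^{++}$ splits into four subspaces invariant under $p$ and $q$, according to which of $p$ and $q$ equal $1$. It remains to require that the two formulas for $L_v$ agree on each of them.

If $p=2P$ and $q=2Q$ for idempotents $P$ and $Q$, the formulas are $\frac12F(P,Q)$ and $\frac12F(Q,P)$. Lemma \ref{lem:hecke} gives (ii). If $p=q=1$, both formulas give $0$, and we obtain (iii). If $p=1$ and $q$ has eigenvalues in $\{0,2\}$, they give $\frac16-\frac16q$ and $\frac16+\frac1{12}q$. So $q=0$, and this case and its mirror image give (iv). The subspaces of $M^{+-}$ where $p$ is $0$ or $2$, and their mirror images, give (v). The eigenvalues of $v$ are read from (\ref{eq:Lv}).
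\end{proof}

\subsection{The type $6A$}

\begin{prop}
\label{prop:6}
In type $6A$, $M$ is a direct sum of irreducible modules, of which there are sixteen. Their dimensions and weights are as follows, where a star indicates a pair of mirror images.
\begin{center}
\begin{tabular}{|c|cccccc|ccccccc|}\hline
 & \multicolumn{6}{c|}{$\zeta=-1$} & \multicolumn{7}{c|}{$\zeta=1$}\\ \hline
Dim. & $1^*$ & $1^*$ & $2$ & $2$ & $3^*$ & $4$ & $1$ & $1$ & $2$ & $2$ & $3$ & $4$ & $5$\\
Weight & $\frac5{64}$ & $\frac{233}{320}$ & $\frac{29}{320}$ & $\frac{41}{64}$ & $\frac{89}{320}$ & $\frac{25}{64}$ & $0$ & $\frac{51}{40}$ & $\frac3{40}$ & $\frac34$ & $\frac9{20}$ & $\frac38$ & $\frac{13}{40}$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Put $\alpha=64L_{s_0}$ and $\beta=64L_{s_1}$. By Lemma \ref{lem:formulas}, the conditions are that $M$ is a module for the subalgebras of type $2A$, that it is a module for both subalgebras of type $3A$, and that
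\[
Z=64L_\one=\tfrac23(\alpha+\beta)+32L_c+24L_u
\]
commutes with every $L_i$. We use Proposition \ref{prop:3} freely. Note that $\tau_{i+3}=\zeta\tau_i$.

\medskip
\emph{The case $\zeta=-1$.} Here $L_c=\frac1{32}$. We have $M=T\oplus T'\oplus(E\otimes W)$ with $\dim E=2$. On $T$ the even $\tau_i$ act as $1$ and the odd ones as $-1$, so $\beta=6$. On $T'$ the reverse holds.

On $W$, the operator $\alpha$ commutes with $L_u$ and $Z$, and hence with $\beta$. Each of the pairs $(\alpha,L_u)$ and $(\beta,L_u)$ takes values in
\[
(3,\tfrac1{30}),\quad(21,\tfrac1{30}),\quad(27,\tfrac16),\quad(12,\tfrac13).
\]
An off-diagonal block of $P_0$ identifies the part of $T$ where $\alpha=12$ with the part of $W$ where $\alpha=21$. The values of $Z$ on these parts agree if and only if $\beta=3$ on the latter. The block also identifies the part of $T$ where $\alpha=30$ with the part of $W$ where $\alpha=\beta=12$, and here $Z=25$ on both. The mirror statements hold for $T'$.

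Thus $(\alpha,\beta)$ takes the values $(3,3)$, $(27,27)$, $(21,3)$, $(3,21)$ and $(12,12)$ on $W$. These give modules of dimensions $2$, $2$, $3$, $3$ and $4$. The parts of $T$ where $\alpha$ is $0$ or $48$, and their mirror images, give four modules of dimension $1$.

\medskip
\emph{The case $\zeta=1$.} Now $M=T\oplus(E\otimes W)$ with $D$ trivial on $T$, and $M_0^+=M_3^+=T\oplus W$. On this space put $P=P_0$, $Q=P_3$, $R=4L_c$ and $\Sigma=P+Q$. The involutions $1-2P$, $1-2Q$ and $1-2R$ are the transpositions of an action of $S_3$. The last of them is block diagonal and conjugates $P$ to $Q$. It commutes with $L_u$, because $L_u$ is given by the same formula in $P$ as in $Q$. By (\ref{eq:S3}), the pair $(R,\Sigma)$ takes the values $(0,0)$, $(0,\frac32)$, $(1,\frac12)$ and $(1,2)$. By (\ref{eq:sum}),
\[
Z=32\,\Sigma_{TT}+8R+24L_u\ \text{ on }T,\qquad Z=16\,\Sigma_{WW}+4+8R+24L_u\ \text{ on }W .
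\]
Write $T(\lambda)$ and $W(\lambda)$ for the eigenspaces of $L_u$. Then $T\oplus W$ is the direct sum of the four invariant subspaces
\[
T(\tfrac25),\qquad W(\tfrac16),\qquad T(\tfrac15)\oplus W(\tfrac1{30}),\qquad T(0)\oplus W(\tfrac13).
\]
On the first two, $P=Q=R=1$. This gives the modules of weights $\frac{51}{40}$ and $\frac34$.

Consider the third subspace. Let $0\ne x\in T(\frac15)$ with $Rx=\epsilon x$. Write $Px=\frac14x+z$ and $Qx=\frac14x+z'$, where $z,z'\in W$. Then $Zx=(\frac{104}5+8\epsilon)x$, and
\[
Pz=\tfrac3{16}x+\tfrac34z,\qquad Qz'=\tfrac3{16}x+\tfrac34z' .
\]
Suppose that $\epsilon=1$. The vector $z+z'=(\Sigma-\frac12)x$ has $(R,\Sigma)=(1,2)$, so $Z$ acts on it as $\frac{224}5$. Since $Z$ commutes with $\Sigma$, this forces $z'=-z$. Thus $\langle x,z\rangle$ is invariant, and we obtain the module of dimension $3$.

Suppose that $\epsilon=0$. By (\ref{eq:S3}), $\Sigma(z+z')=\frac12x+z+z'$ and $\Sigma(z-z')=\frac12(z-z')$. Hence
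\[
Pz'=\tfrac1{16}x+\tfrac14z,\qquad Qz=\tfrac1{16}x+\tfrac14z' .
\]
The $T$-components of these formulas show that $z$ and $z'$ are independent and that $x,z,z'$ give an irreducible module, of dimension $5$.

In the quotient by the submodule generated by $T(\frac15)$ we have $P=Q=R=0$ and $Z=\frac{24}5$. This differs from the values of $Z$ on the submodule, so the extension splits. The complement is a sum of modules of dimension $2$.

Consider the fourth subspace. Let $0\ne z\in W(\frac13)$ with $Rz=\epsilon z$. Write $Pz=\frac38z+x$ and $Qz=\frac38z+x'$, where $x,x'\in T$. Then $Zz=(24+8\epsilon)z$. If $\epsilon=1$, then
\[
\Sigma(x+x')=\tfrac5{16}z+\tfrac74(x+x'),
\]
so $Z$ acts on $x+x'$ as $64$. This forces $x+x'=0$ and then $z=0$, a contradiction. So $\epsilon=0$, and the argument used above gives
\[
Px=\tfrac{15}{64}z+\tfrac58x,\qquad Px'=\tfrac3{64}z+\tfrac18x .
\]
The formulas for $Q$ are obtained by interchanging $x$ and $x'$. We obtain an irreducible module of dimension $4$, with $Z=24$. The quotient by the submodule generated by $W(\frac13)$ has $P=Q=R=Z=0$, and it splits off as before.

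Finally, the three modules given by these formulas exist. In each, $P$ and $R$ have rank $1$, $\mathrm{tr}\,PR=\frac14$ and $Q=(1-2R)P(1-2R)$, so they define an action of $S_3$. The restrictions to the two subalgebras of type $3A$ are sums of modules from Proposition \ref{prop:3} with the same $L_u$, and $Z$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) was proved in Section \ref{sec:modules}. Part (ii) combines Propositions \ref{prop:3}, \ref{prop:5}, \ref{prop:2}, \ref{prop:4B}, \ref{prop:4A} and \ref{prop:6}. The arguments apply unchanged over every extension of $\kk$, so the irreducible modules are absolutely irreducible.
\end{proof}

\section{Dihedral subalgebras of an axial algebra}
\label{sec:ambient}

Let $V$ be any algebra, and let $a_0\ne a_1$ be axes of $V$ that generate $U$. Define $V_i^+$, $V^{\sg}$ and $V'$ as for modules, so that $V=V^{\sg}\oplus V'$ and $U\subseteq V'$.

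\begin{thm}
\label{thm:ambient}
There is a $U$-invariant subspace $M'$ such that $V=U\oplus M'\oplus V^{\sg}$, and $M'$ is a direct sum of modules from Theorem \ref{thm:main}(ii). The associative algebra $\mathcal A$ generated by $1$, $L_0$ and $L_1$ in $\mathrm{End}(V)$ is finite-dimensional and semisimple.
\end{thm}

\begin{proof}
The algebra $\mathcal A$ contains $\tau_0$ and $\tau_1$, and so contains every $L_i$. The formulas of Lemma \ref{lem:formulas}, with $Y^\circ=\frac12(Y-\sigma_0Y\sigma_0)$, hold on $V_0^+$ because $\sigma_0$ is an automorphism of this subalgebra. Similar formulas hold on each $V_i^+$. An $\mathcal A$-invariant subspace of $V'$ is the sum of its intersections with the $V_i^+$, and is therefore $U$-invariant.

By Seress's lemma, $L_\one$ commutes with $\mathcal A$. It is the identity on $U$, and it is diagonalisable with finitely many eigenvalues on $V'/U$. So $V'$ is the direct sum of the generalised eigenspaces of $L_\one$, and these are $U$-invariant. It suffices to find a complement to $U$ in the generalised $1$-eigenspace $G$.

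The only irreducible module of weight $1$ is that of Proposition \ref{prop:4A}(ii). We may therefore assume that $U$ has type $4A$ and that every $a_i$ acts on $G/U$ as $\frac14$. The subalgebra $U^D$ fixed by $D$ has the basis
\[
\one,\qquad b_0=v-\tfrac13s_0-\tfrac23s_1,\qquad b_1=v-\tfrac23s_0-\tfrac13s_1 ,
\]
and $b_i$ spans the $\frac12$-eigenspace of $s_i$ on $U^D$.

The operators $L_{s_0}$ and $L_{s_1}$ are diagonalisable, being sums of commuting diagonalisable operators. So each element of $G/U$ has $D$-invariant lifts $x$ and $x'$ with $s_0x=\frac12x$ and $s_1x'=\frac12x'$. Note that $a_0x=a_2x=\frac14x$. After adding multiples of $b_0$ and $b_1$, we have $x=x'+\kappa\one$ for a scalar $\kappa$. The vector $\one x-x=\one x'-x'$ then lies in $\langle b_0\rangle\cap\langle b_1\rangle=0$. Since $b_0=\frac52\one-\frac73s_0-\frac83s_1$, we find that
\[
b_0x=-\tfrac83\kappa\,(s_1-\tfrac12\one).
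\]
Both $b_0$ and $x$ are $\frac14$-eigenvectors of $a_0$, so their product is fixed by $\sigma_0$. But $s_1$ is not fixed by $\sigma_0$, so $\kappa=0$. Thus $\langle x\rangle$ is $U$-invariant, and lifting a basis of $G/U$ in this way gives the complement.

By the first paragraph, the summands of $M'$ are irreducible for $\mathcal A$. The algebra $\mathcal A$ acts by scalars on $V^{\sg}$. It acts completely reducibly on $U$, because of the positive definite form over $\mathbb Q$. Hence $V$ is a faithful completely reducible $\mathcal A$-module with finitely many isomorphism types of irreducible summand, each of finite dimension.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:ambient} give the eigenvalues of the $2A$, $3A$, $4A$ and $5A$-axes $c,u,v,w$ in every axial algebra of Monster type, apart from those on $V^{\sg}$. We spell out the case considered in \cite[Section 7]{Why}. Put
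\[
\Lambda_1=\{1,0,\tfrac12,\tfrac16\},\qquad\Lambda_2=\{\tfrac38,\tfrac1{24},\tfrac5{24}\},\qquad\Lambda_3=\{\tfrac1{32},\tfrac9{32}\}.
\]

\begin{coro}
Let $U$ have type $4A$. Then $L_v$ is diagonalisable on $V'$. Its eigenvalues lie in $\Lambda_1$ on $V^{++}$, in $\Lambda_2$ on $V^{+-}\oplus V^{-+}$, and in $\Lambda_3$ on the $(-1)$-eigenspace of $\zeta$.

Suppose that $L_v$ is also diagonalisable on $V^{\sg}$, with a set $\Lambda_4$ of eigenvalues disjoint from $\Lambda_1\cup\Lambda_2\cup\Lambda_3$. Then $v$ is a primitive idempotent and obeys the fusion rule
\begin{center}
\begin{tabular}{c|cccc}
 & $\Lambda_1$ & $\Lambda_2$ & $\Lambda_3$ & $\Lambda_4$\\ \hline
$\Lambda_1$ & $\Lambda_1$ & $\Lambda_2$ & $\Lambda_3$ & $\Lambda_4$\\
$\Lambda_2$ & $\Lambda_2$ & $\Lambda_1\cup\Lambda_4$ & $\Lambda_3$ & $\Lambda_2$\\
$\Lambda_3$ & $\Lambda_3$ & $\Lambda_3$ & $\Lambda_1\cup\Lambda_2\cup\Lambda_4$ & $\Lambda_3$\\
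$\Lambda_4$ & $\Lambda_4$ & $\Lambda_2$ & $\Lambda_3$ & $\Lambda_1$
\end{tabular}
\end{center}
This rule is $C_2$-graded with odd part $\Lambda_3$, and the corresponding involution is $\zeta$.
\end{coro}

\begin{proof}
On $U$, the eigenvalues of $v$ are $1$, $0$ and $\frac12$ on $U^D$, and $\frac38$ on $a_0-a_2$ and $a_1-a_3$. The first claim now follows from Proposition \ref{prop:4A} and Theorem \ref{thm:ambient}. The table records the tensor products of the irreducible representations of $D$.
\end{proof}

In the algebra $M(t)$ we have $\Lambda_4=\{t\}$. The finer rule of \cite{Why} arises because several eigenspaces and products vanish there.

\section{Norton's inequality}
\label{sec:norton}

We now take $\kk=\mathbb R$.

\begin{thm}
\label{thm:povm}
Let $U$ be a dihedral subalgebra of a Majorana algebra $V$. Then $\Theta_1,\dots,\Theta_d$ are positive semidefinite operators on $V^{\sg}$ with sum $1$. In particular,
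\[
0\le L_{e_j}\le\frac1{h_j+2}\quad\text{on }V^{\sg}.
\]
The irreducible modules of weight $\frac87$ (type $5A$) and $\frac{51}{40}$ (type $6A$) do not occur in $V$.
\end{thm}

\begin{proof}
For an idempotent $e$ and $m\in V$, Norton's inequality gives
\begin{equation}
\label{eq:norton}
\langle em,m\rangle=\langle e^2,m^2\rangle\ge\langle em,em\rangle .
\end{equation}
So $L_e$ is positive semidefinite, and its eigenvalues are at most $1$. Apply this to the $e_j$ and to $\one$, and use Theorem \ref{thm:main}(i).
\end{proof}

For example, a $3A$-axis has its eigenvalues on $V^{\sg}$ in $[0,\frac15]$, and a $4A$-axis has them in $[0,\frac16]$. The algebra $M(t)$ contains a sign vector $m$ with $vm=tm$ and $\langle m,m\rangle=2$ \cite[Section 5]{Why}. For this vector, (\ref{eq:norton}) with $e=v$ and $e=\one-v$ gives $0\le t\le\frac16$, whatever the signature of the form. This recovers without computer calculation the necessary condition in \cite[Section 6]{Why}. The algebras $M(t)$ with $0<t<\frac16$ also show that the $\Theta_j$ need not be projections.

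\subsection{The $2A$ axiom}

A pair of axes $a_0,a_1$ of type $2A$ satisfies the \emph{$2A$ axiom} if $c$ is an axis of $V$ and $\tau(c)=\tau_0\tau_1$. This is often assumed in addition to the Majorana axioms. We use a result of Castillo-Ramirez \cite[Section 3]{CR26}: if a real algebra has a non-degenerate Frobenius form obeying Norton's inequality, then the $0$-eigenspace of every idempotent is a subalgebra.

\begin{thm}
\label{thm:2A}
In a Majorana algebra, a pair of type $2A$ satisfies the $2A$ axiom if and only if $\Theta_1=4L_c$ is a projection on $V^{\sg}$.
\end{thm}

\begin{proof}
If the axiom holds, then $L_c$ is diagonalisable on $V^{\sg}=V^{--}$, with eigenvalues in $\{0,\frac14\}$.

Conversely, suppose that $\Theta_1$ is a projection. The automorphism $\sigma_0$ of $V_0^+$ sends $a_1$ to $c$ and commutes with $\tau_1$. Hence $c$ is an axis of $V^{++}$ and acts as $\frac1{32}$ on $V^{+-}$. By symmetry it acts as $\frac1{32}$ on $V^{-+}$. So $c$ has the required eigenspace decomposition, and $\tau(c)=\tau_0\tau_1$ is an automorphism. By \cite{CR26}, $V^{(c)}_0$ is a subalgebra.

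It remains to show that $\sigma(c)$ is an automorphism of $V^{++}\oplus V^{--}$. Equivalently, $\langle x,mm'\rangle=0$ for eigenvectors $x,m,m'$ of $c$ in this subalgebra whenever an odd number of them have eigenvalue $\frac14$. This is known if all three lie in $V^{++}$. As the form is $D$-invariant, we may assume that $x\in V^{++}$ and $m,m'\in V^{--}$.

The case $x=c$ follows from the orthogonality of eigenspaces. If two of the vectors lie in $V^{(c)}_0$, then so does their product, which is then orthogonal to the third. Suppose finally that all three have eigenvalue $\frac14$, and put $f=\one-c$. Since $\Theta_2=1-\Theta_1$, we have $fm=fm'=0$. Hence $f(mm')=0$ by \cite{CR26}. On the other hand, by Theorem \ref{thm:ambient} and (\ref{eq:S3}), the eigenvalues of $f$ on $V^{++}\cap V^{(c)}_{1/4}$ lie in $\{\frac34,\frac1{20},\frac7{20}\}$. So $x$ lies in the image of $L_f$, and $\langle x,mm'\rangle=0$.
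\end{proof}

Say that two pairs of type $2A$ are \emph{linked} if they occur as pairs $\{a_i,a_{i+N/2}\}$ in a common subalgebra of type $4B$ or $6A$.

\begin{coro}
Let $\mathcal P$ be a set of pairs of type $2A$ in a Majorana algebra that is connected under linking. Suppose that some product of an odd number of involutions $\tau(a)$, with each $a$ in a pair from $\mathcal P$, is the identity. Then every pair in $\mathcal P$ satisfies the $2A$ axiom.
\end{coro}

\begin{proof}
Linked pairs have the same idempotent $c$ and the same product $\zeta$ of their two involutions. Let $Y$ be the restriction of $L_c(L_c-\frac14)(L_c-1)$ to the fixed space of $\zeta$. For each pair in $\mathcal P$, this fixed space is $V^{++}\oplus V^{--}$, and $Y$ vanishes on $V^{++}$ and preserves $V^{--}$. So each of the involutions $\tau(a)$ negates the image of $Y$, and the hypothesis gives $Y=0$. By Theorem \ref{thm:povm}, $1$ is not an eigenvalue of $L_c$ on $V^{--}$. Hence $4L_c$ is a projection there, and Theorem \ref{thm:2A} applies.
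\end{proof}

The hypothesis holds, in particular, whenever these involutions generate a perfect group.

\end{document}
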